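\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\O}{\Omega}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Y}{{\mathscr Y}^p}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bul}{{\,\scriptstyle\bullet\,}}
\newcommand{\ul}{\underline{\lambda}_\tau}
\newcommand{\uw}{\underline{w}_\tau}
\newcommand{\text@}{}
\newcommand{\thext}{\theta_{\rm ext}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}:}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf A short existence proof for the mesoscopic model\\[.2em]
of the ferro/paramagnetic transition}

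\bigskip

\begin{center}
\begin{minipage}{.85\textwidth}
\small
\noindent{\it Abstract}:
The existence theorem of Bene\v sov\'a, Kru\v z\'\i k and Roub\'\i\v cek for
thermally coupled mesoscopic micromagnetics is given a short proof under its
original hypotheses. The Young measure is eliminated beforehand and the flow
rule is solved explicitly for the rate. This leaves an ordinary differential
equation with a continuous right-hand side, coupled to a heat equation. After a
time delay, the first is solved by integration and the second is linear. One
Gronwall estimate and one limit passage complete the proof.

\medskip
\noindent{\it AMS Subj. Classification}: 35K59, 35Q60, 49J45, 78A30, 80A17.
\end{minipage}
\end{center}

\section{Introduction, static setting and earlier work}

In Brown's micromagnetics \cite{Brown}, the equilibrium magnetization of a rigid
body minimizes a Gibbs energy. For large bodies the exchange energy can be
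neglected \cite{DeSimone}. Minimizers may then fail to exist \cite{JK}, and the
oscillations of minimizing sequences are described by Young measures
\cite{DeSimone,Pedregal}. Bene\v sov\'a, Kru\v z\'\i k and Roub\'\i\v cek
\cite{BKR} built on this description an evolution model of the transition at
the Curie temperature, a mesoscopic counterpart of \cite{PRT}. Their main result,
\cite[Theorem~3.2]{BKR}, is the existence of weak solutions.

We first fix the static setting. Let $\O\subset\R^d$ be a bounded Lipschitz
domain with boundary $\Gamma$. We write $\|\cdot\|_s$ for the norm of $L^s(\O)$
and omit the target spaces of vector-valued functions. The set $\Y$ consists of
the weakly measurable families $\nu=\{\nu_x\}_{x\in\O}$ of probability measures
on $\R^d$ with $\int_\O|\cdot|^p\bul\nu\dd x<\infty$, where
$[f\bul\nu](x):=\int_{\R^d}f(s)\,\nu_x({\rm d}s)$. The magnetization is
$m={\rm id}\bul\nu$. Its demagnetizing field $\nabla u_m$ is defined by letting
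$\mu_0\nabla u_m$ be the orthogonal projection in $L^2(\R^d)$ of $m$, extended
by zero, onto the closure of $\{\nabla v;\ v\in H^1(\R^d)\}$.\footnote{Only
$\nabla u_m$ enters the weak formulation in \cite{BKR}. For $d\ge3$ one can take
$u_m\in H^1(\R^d)$, since its Fourier transform is bounded by
$C|\widehat m(k)|/|k|$ and $\widehat m\in L^2\cap L^\infty$. For $d\le2$ the
potential itself need not be square integrable at infinity.} Thus
\begin{equation}\label{maxwell}
\mu_0\int_{\R^d}\nabla u_m{\cdot}\nabla v\dd x=\int_\O m{\cdot}\nabla v\dd x
\qquad\text{for all }v\in H^1(\R^d),
\end{equation}
and $\int_\O m{\cdot}\nabla u_m\dd x=\mu_0\int_{\R^d}|\nabla u_m|^2\dd x$ is a
nonnegative, convex and continuous function of $m\in L^2(\O)$.

The only earlier proof of the existence theorem known to us is the original one;
the numerical study \cite{KV} quotes it and starts from its scheme. That proof
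uses regularized incremental minimization problems and nonlinear elliptic
problems for the enthalpy. It then needs discrete energy inequalities, Helly's
selection principle, time-dependent subsequences of Young measures, test
functions with controlled blow-up, and a monotonicity argument for the strong
convergence of the rates.

None of these is needed below. The Young measure acts on the other unknowns only
through a moment that depends continuously on time and on the phase field, and
the subdifferential of the dissipation potential has a continuous inverse. Hence
the rate of the phase field is a continuous function of quantities that are
compact. Its strong convergence, which is what the dissipative heat source
requires, is then automatic.

The individual devices are not new. From \cite{BKR} we keep the observation that
strict convexity determines the moments, the retardation of the enthalpy, and
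the use of viscosity to control the thermal coupling. The continuity of the
moment is Moreau's argument for proximal maps \cite{Moreau}. The inverse of the
flow rule is an overstress law of the kind used in viscoplasticity \cite{DL}.
Paoli and Petrov \cite{PP1,PP2} treated viscous flow rules as differential
equations in Banach spaces and coupled them to heat transfer by fixed points.
Explicit flow rules with an integrable heat source occur in \cite{GKS}. The
gradient estimate for integrable data, which we prove in full, is due to Boccardo
and Gallou\"et \cite{BG,BDGO}. Approximation by delay is the classical method
for Carath\'eodory's existence theorem \cite[Chapter~2]{CL}.

Section~\ref{sec-model} recalls the model and Section~\ref{sec-main} states the
theorem. Section~\ref{sec-blocks} treats the three equations separately, and
Section~\ref{sec-delay} couples them. Section~\ref{sec-weaker} lists the
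hypotheses that turn out to be superfluous.

\section{Evolution problem, dissipation, magnetic energy}\label{sec-model}

Fix $T>0$ and put $Q_t:=(0,t)\times\O$, $\Sigma_t:=(0,t)\times\Gamma$, $Q:=Q_T$
and $\Sigma:=\Sigma_T$. The unknowns are a Young measure $\nu$, a phase field
$\lambda$ with values in $\R^{d+1}$, and the enthalpy $w$. With $\Delta^{-1}$
the inverse of the Dirichlet Laplacian, we equip $H:=H^{-1}(\O;\R^{d+1})$ with
the scalar product
\begin{equation}\label{scalar}
(f,v)_H:=\int_\O\nabla\Delta^{-1}f{\cdot}\nabla\Delta^{-1}v\dd x,
\quad\text{so that}\quad
(f,v)_H=-\int_\O\Delta^{-1}f{\cdot}v\dd x\ \text{ for }v\in L^2(\O).
\end{equation}
Let $L(s):=(s,|s|^2)$ and $\varkappa>0$. Given the anisotropy density $\phi$ and
the external field $h$, the \emph{magnetic energy} is
\begin{equation}\label{energy}
\G(t,\nu,\lambda):=\int_\O\Big(\phi\bul\nu+\frac12m{\cdot}\nabla u_m
-h(t){\cdot}m\Big)\dd x+\frac\varkappa2\|\lambda-L\bul\nu\|_H^2,
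\qquad m={\rm id}\bul\nu .
\end{equation}
The full Gibbs energy of \cite{BKR} differs from $\G$ by terms independent of
$\nu$, which play no role in the minimization over $\nu$.

Let $S\subset\R^{d+1}$ be a bounded convex neighborhood of $0$, and let
$\delta_S^*(v):=\sup_{s\in S}s{\cdot}v$. We may take $S$ closed. For $\epsilon>0$,
$q\ge2$ and $q':=q/(q{-}1)$, the \emph{dissipation potential} and the
\emph{dissipation rate} are
\[
\zeta(v):=\delta_S^*(v)+\frac\epsilon q|v|^q,\qquad
\xi(v):=\delta_S^*(v)+\epsilon|v|^q .
\]
The temperature is $\Theta(w)$. On $[0,\infty)$, $\Theta$ is the inverse of
$\widehat c_{\rm v}(\theta):=\int_0^\theta c_{\rm v}(s)\dd s$, where $c_{\rm v}$
is the heat capacity, and $\Theta(w):=0$ for $w<0$. With the Curie temperature
$\theta_{\rm c}$ and the coupling vector $\vec a=(0,\dots,0,a_0)$, the problem is
\begin{subequations}\label{system}
\begin{align}
&\nu(t)\ \text{ minimizes }\ \G(t,\cdot,\lambda(t))\ \text{ over }\Y
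&&\text{for }t\in[0,T],\label{sys-min}\\
&\partial\zeta(\dot\lambda)+(\Theta(w){-}\theta_{\rm c})\vec a\ni
\varkappa\Delta^{-1}(\lambda-L\bul\nu)&&\text{in }Q,\label{sys-flow}\\
&\dot w-{\rm div}(\K(\lambda,w)\nabla w)
=\xi(\dot\lambda)+\Theta(w)\vec a{\cdot}\dot\lambda&&\text{in }Q,\\
&(\K(\lambda,w)\nabla w){\cdot}n+b\Theta(w)=b\thext&&\text{on }\Sigma,\\
&\nu(0)=\nu_0,\qquad\lambda(0)=\lambda_0,\qquad w(0)=w_0&&\text{in }\O.
\end{align}
\end{subequations}

\section{Weak formulation, data and the main result}\label{sec-main}

The notion of solution and the hypotheses are those of \cite[Section~3]{BKR}.

\begin{definition}[{\sc Weak solution}]\label{def}
Let $\nu:[0,T]\to\Y$, $\lambda\in W^{1,q}(0,T;L^q(\O))$ and
$w\in L^1(0,T;W^{1,1}(\O))$, with $m={\rm id}\bul\nu$ and $L\bul\nu$ in $L^2(Q)$.
We say that $(\nu,\lambda,w)$ solves \eqref{system} weakly if the following hold.
\begin{enumerate}
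\item The {\bf minimization principle} \eqref{sys-min} for every $t\in[0,T]$.
\item The {\bf magnetostatic equation} \eqref{maxwell} for a.a.\ $t$.
\item The {\bf flow rule}: for all $v\in L^q(Q;\R^{d+1})$,
\begin{equation}\label{flow}
\int_Q\!\Big(\zeta(v)-\zeta(\dot\lambda)
+(\Theta(w){-}\theta_{\rm c})\vec a{\cdot}(v{-}\dot\lambda)\Big)\dd x\dd t
+\varkappa\int_0^T\!(\lambda{-}L\bul\nu,v{-}\dot\lambda)_H\dd t\ge0 .
\end{equation}
\item The {\bf enthalpy equation}: for all $\varphi\in C^1(\bar Q)$ with
$\varphi(T)=0$,
\begin{multline}\label{heat}
\int_Q\big(\K(\lambda,w)\nabla w{\cdot}\nabla\varphi-w\dot\varphi\big)\dd x\dd t
=\int_\O w_0\varphi(0)\dd x\\
+\int_Q\big(\xi(\dot\lambda)+\Theta(w)\vec a{\cdot}\dot\lambda\big)\varphi\dd x\dd t
+\int_\Sigma b(\thext{-}\Theta(w))\varphi\dd S\dd t .
\end{multline}
\item The {\bf initial conditions} $\nu(0)=\nu_0$ and $\lambda(0)=\lambda_0$.
\end{enumerate}
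\end{definition}

\noindent{\bf Data qualification.} Besides the conditions on $S$, $\epsilon$, $q$
and $\varkappa$ above, we assume, with positive constants $c_1,c_2,C_K,\kappa_0$:
\begin{subequations}\label{ass}
\begin{align}
&\phi\in C(\R^d),\quad c_1(1{+}|s|^p)\le\phi(s)\le c_2(1{+}|s|^p),\quad p>4,
\label{ass-phi}\\
&h\in C^1([0,T];L^2(\O;\R^d)),\\
&c_{\rm v}\in C(\R),\quad
c_1(1{+}\theta)^{\omega-1}\le c_{\rm v}(\theta)\le c_2(1{+}\theta)^{\omega_1-1}
\ \text{ for }\theta\ge0,\quad\omega_1\ge\omega\ge q',\label{ass-c}\\
&\K\in C(\R^{d+1}{\times}\R;\R^{d\times d}),\quad|\K|\le C_K,\quad
\K e{\cdot}e\ge\kappa_0|e|^2\ \text{ for all }e\in\R^d,\\
&0\le\thext\in L^1(\Sigma),\quad0\le b\in L^\infty(\Sigma),\\
&\lambda_0\in L^q(\O;\R^{d+1}),\quad0\le w_0\in L^1(\O),\quad
\nu_0\text{ minimizes }\G(0,\cdot,\lambda_0)\text{ over }\Y.\label{ass-ic}
\end{align}
\end{subequations}
By \eqref{ass-c}, $\widehat c_{\rm v}(\theta)\ge c_1\theta^{q'}/q'$. Hence
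$\Theta$ is continuous on $\R$ and
\begin{equation}\label{Theta}
0\le\Theta(w)\le C|w|^{1/q'} .
\end{equation}
Throughout, $C$ denotes various constants that depend on the data and, where
relevant, on the exponent $r$.

\begin{theorem}[{\cite[Theorem~3.2]{BKR}}]\label{main}
Under \eqref{ass}, problem \eqref{system} has a weak solution such that $w\ge0$ and
\begin{equation}\label{reg}
w\in L^r(0,T;W^{1,r}(\O))\cap W^{1,1}(0,T;W^{1,\infty}(\O)^*)
\qquad\text{for every }1\le r<\frac{d{+}2}{d{+}1}.
\end{equation}
\end{theorem}

\begin{proof}[Plan of the proof]
Propositions~\ref{prop-force} and~\ref{prop-R} allow us to replace
(\ref{system}a,b) by the explicit equation \eqref{ode}. Its delayed version,
coupled to a linear heat equation, is solved in Proposition~\ref{prop-exist} and
estimated in Proposition~\ref{prop-est} with the help of
Proposition~\ref{prop-heat}. The theorem is obtained in the limit, in
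Proposition~\ref{prop-conv}.
\end{proof}

\section{Driving force, explicit flow rule, and a linear estimate}
\label{sec-blocks}

\begin{proposition}[Elimination of the microstructure]\label{prop-force}
For every $(t,\lambda)\in[0,T]\times H$, the functional $\G(t,\cdot,\lambda)$
attains its minimum on $\Y$, and all minimizers $\nu$ have the same moment
$\ell(t,\lambda):=L\bul\nu$. The map $\ell:[0,T]\times H\to H$ is continuous and
$\|\ell(t,\lambda)\|_2\le C(1+\|\lambda\|_H)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Bound}: Since $|L|^2\le C\phi$, the inequalities of Jensen and
Young give
\[
\|m\|_2^2\le\|L\bul\nu\|_2^2\le C\int_\O\phi\bul\nu\dd x
\qquad\text{and}\qquad
\G(t,\nu,\lambda)\ge\frac12\int_\O\phi\bul\nu\dd x-C .
\]
The competitor $\nu_x\equiv\delta_0$ has energy
$|\O|\phi(0)+\frac\varkappa2\|\lambda\|_H^2$. Thus every minimizer satisfies
$\|L\bul\nu\|_2\le C(1+\|\lambda\|_H)$.

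\step{Step 2: Existence}
This is the usual direct method, cf.\ \cite[Chapter~3]{Roubicek}. By Step~1,
$\int_\O\phi\bul\nu^k\dd x$ is bounded along a minimizing sequence $\nu^k$. A
subsequence converges weakly* in $L^1(\O;C_0(\R^d))^*$ to a family $\nu$ of
nonnegative measures. Take cut-off functions $0\le\vartheta_j\uparrow1$ in
$C_c(\R^d)$ with $\vartheta_j(s)=1$ for $|s|\le j$. Testing with
$\vartheta_j\phi$ and letting $j\to\infty$ gives
$\int_\O\phi\bul\nu\dd x\le\liminf_k\int_\O\phi\bul\nu^k\dd x$.

For $f=1$ and $f=L$ we have $|(1{-}\vartheta_j)f|\le Cj^{2-p}\phi$, so these
tails are uniformly small and $f\bul\nu^k\rightharpoonup f\bul\nu$ in $L^1(\O)$.
Hence $\nu\in\Y$, and the sequence $L\bul\nu^k$, being bounded in $L^2(\O)$,
converges weakly there to $L\bul\nu$. The remaining terms of $\G$ are convex
continuous functions of $L\bul\nu\in L^2(\O)$, so they are weakly lower
semicontinuous. Therefore $\nu$ is a minimizer.

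\step{Step 3: Uniqueness and continuity of the moment}
For $i=1,2$, let $\nu_i$ minimize $\G_i:=\G(t_i,\cdot,\lambda_i)$, and put
$\ell_i:=L\bul\nu_i$ and $m_i:={\rm id}\bul\nu_i$. The integral in \eqref{energy}
is convex in $\nu$, so the parallelogram identity in $H$ yields
\[
\G_i(\nu_i)\le\G_i\Big(\frac{\nu_1{+}\nu_2}2\Big)
\le\frac{\G_i(\nu_1)+\G_i(\nu_2)}2-\frac\varkappa8\|\ell_1{-}\ell_2\|_H^2 .
\]
Adding these two inequalities gives
\[
\frac\varkappa2\|\ell_1{-}\ell_2\|_H^2\le
\varkappa(\lambda_1{-}\lambda_2,\ell_1{-}\ell_2)_H
+\int_\O(h(t_1){-}h(t_2)){\cdot}(m_1{-}m_2)\dd x .
\]
For $(t_1,\lambda_1)=(t_2,\lambda_2)$ this shows $\ell_1=\ell_2$. In general,
together with the bound from Step~1, it shows that $\ell$ is continuous.
\end{proof}

It follows that the \emph{driving force}
$\sigma(t,\lambda):=\theta_{\rm c}\vec a+\varkappa\Delta^{-1}(\lambda-\ell(t,\lambda))$
satisfies
\begin{equation}\label{sigma}
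\sigma:[0,T]\times H\to L^2(\O)\ \text{ is continuous},\qquad
\|\sigma(t,\lambda)\|_2\le C(1+\|\lambda\|_H).
\end{equation}

\begin{proposition}[Inversion of the flow rule]\label{prop-R}
There is a continuous map $R:\R^{d+1}\to\R^{d+1}$ such that, for all $z$,
\begin{equation}\label{R}
z\in\partial\zeta(R(z)),\qquad z{\cdot}R(z)=\xi(R(z)),\qquad
|R(z)|^q\le C|z|^{q'} .
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the nearest-point projection onto $S$. Define
\[
R(z):=\epsilon^{1-q'}|z-Pz|^{q'-2}(z-Pz)\ \text{ for }z\notin S,\qquad
R(z):=0\ \text{ for }z\in S .
\]
This map is continuous since $q'>1$, and $v:=R(z)$ satisfies
$z=Pz+\epsilon|v|^{q-2}v$. As $v{\cdot}(s-Pz)\le0$ for all $s\in S$, we have
$\delta_S^*(v)=Pz{\cdot}v$, and so $Pz\in\partial\delta_S^*(v)$. This proves the
first two claims. The third follows from $|z-Pz|\le|z|$, which holds because
$0\in S$.
\end{proof}

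Accordingly, we shall look for $\lambda$ with
\begin{equation}\label{ode}
\dot\lambda=R\big(\sigma(t,\lambda)-\Theta(w)\vec a\big).
\end{equation}
For such $\lambda$, the second relation in \eqref{R} reduces the heat source to a
single product:
\begin{equation}\label{source}
\xi(\dot\lambda)+\Theta(w)\vec a{\cdot}\dot\lambda=\sigma(t,\lambda){\cdot}\dot\lambda .
\end{equation}

It remains to consider the linear heat equation. Let
$A\in L^\infty(Q;\R^{d\times d})$ satisfy $Ae{\cdot}e\ge\kappa_0|e|^2$, and let
$y_0\in L^2(\O)$, $f\in L^2(Q)$, $g\in L^2(\Sigma)$. By Lions' theorem
\cite[Chapter~3]{LM}, there is exactly one
$y\in L^2(0,T;H^1(\O))\cap H^1(0,T;H^1(\O)^*)\subset C([0,T];L^2(\O))$ with
$y(0)=y_0$ and
\begin{equation}\label{lin}
\langle\dot y,v\rangle+\int_\O A\nabla y{\cdot}\nabla v\dd x
=\int_\O fv\dd x+\int_\Gamma gv\dd S
\qquad\text{for all }v\in H^1(\O)\text{ and a.a.\ }t .
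\end{equation}
Let $\eta$ be nondecreasing, Lipschitz and piecewise $C^1$ with $\eta(0)=0$, and
let $\widehat\eta(s):=\int_0^s\eta$. Taking $v=\eta(y)$ and using the chain rule
$\langle\dot y,\eta(y)\rangle=\frac{\rm d}{{\rm d}t}\int_\O\widehat\eta(y)\dd x$,
we get, for all $t$,
\begin{equation}\label{test}
\int_\O\widehat\eta(y(t))+\kappa_0\int_{Q_t}\eta'(y)|\nabla y|^2
\le\int_\O\widehat\eta(y_0)+\int_{Q_t}f\eta(y)+\int_{\Sigma_t}g\eta(y).
\end{equation}

\begin{proposition}[Estimate by integrable data]\label{prop-heat}
Let $1\le r<\frac{d+2}{d+1}$. For all $t\in(0,T]$, with $C$ depending only on
$r$, $\O$, $T$ and $\kappa_0$,
\[
\|y\|_{C([0,t];L^1(\O))}+\|y\|_{L^r(0,t;W^{1,r}(\O))}
\le C\big(\|y_0\|_1+\|f\|_{L^1(Q_t)}+\|g\|_{L^1(\Sigma_t)}\big).
\]
\end{proposition}

\begin{proof}
By linearity it suffices to bound the left-hand side when the bracket is at
most~$1$. The condition on $r$ means $\frac r{2-r}<\frac{d+2}d$, so we can fix
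$\alpha\in(0,1)$ with
\[
\beta:=(1{+}\alpha)\frac r{2-r}\le(1{-}\alpha)\frac{d+2}d .
\]
Put $\rho:=1+|y|$ and $\eta(y):=(1-\rho^{-\alpha})\,{\rm sign}\,y$. Then
$|\eta|\le1$, $\eta'(y)=\alpha\rho^{-1-\alpha}$ and
$\frac12|y|-C\le\widehat\eta(y)\le|y|$. Thus \eqref{test} gives
\begin{equation}\label{weighted}
\sup_{[0,t]}\|\rho\|_1+\int_{Q_t}\rho^{-1-\alpha}|\nabla y|^2\le C .
\end{equation}
In particular, $Z:=\rho^{(1-\alpha)/2}$ is bounded in
$L^\infty(0,t;L^2(\O))\cap L^2(0,t;H^1(\O))$. Integrating the
Gagliardo--Nirenberg inequality
$\|Z\|_{2+4/d}^{2+4/d}\le C\|Z\|_2^{4/d}\|Z\|_{H^1(\O)}^2$ in time, we obtain
$\int_{Q_t}\rho^\beta\le\int_{Q_t}Z^{2+4/d}\le C$. Finally,
$|y|^r\le\rho^\beta$, and Young's inequality with exponents $\frac2r$ and
$\frac2{2-r}$ gives
$|\nabla y|^r\le\rho^{-1-\alpha}|\nabla y|^2+\rho^\beta$. Together with
\eqref{weighted}, this proves the claim.
\end{proof}

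\section{Time delay, a-priori estimates, and convergence}\label{sec-delay}

Let $\tau=T/k$ with $k\in\N$, and let $[s]_\tau:=\max(-1/\tau,\min(s,1/\tau))$.
We set $\lambda_\tau(t):=\lambda_0$ and $w_\tau(t):=0$ for $t<0$, and write
\[
\ul(t):=\lambda_\tau(t{-}\tau),\qquad\uw(t):=w_\tau(t{-}\tau),\qquad
\sigma_\tau(t):=\sigma(t,\ul(t)).
\]
The \emph{delayed problem} consists of
\begin{subequations}\label{delay}
\begin{equation}\label{delay-ode}
\dot\lambda_\tau=R\big(\sigma_\tau-\Theta(\uw)\vec a\big),\qquad
\lambda_\tau(0)=\lambda_0,
\end{equation}
and of the requirement that $y=w_\tau$ solve \eqref{lin} with
\begin{equation}\label{delay-heat}
A=\K(\lambda_\tau,\uw),\quad
f=f_\tau:=[\sigma_\tau{\cdot}\dot\lambda_\tau]_\tau,\quad
g=g_\tau:=[b(\thext{-}\Theta(\uw))]_\tau,\quad y_0=[w_0]_\tau .
\end{equation}
\end{subequations}

\begin{proposition}[Existence of approximate solutions]\label{prop-exist}
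Problem \eqref{delay} has a solution with $\lambda_\tau\in W^{1,q}(0,T;L^q(\O))$
and $w_\tau\in L^2(0,T;H^1(\O))\cap H^1(0,T;H^1(\O)^*)$.
\end{proposition}

\begin{proof}
Suppose the solution is known up to time $j\tau$, where $0\le j<k$. Then $\ul$
and $\uw$ are known up to time $(j{+}1)\tau$. By \eqref{Theta}, \eqref{sigma}
and \eqref{R}, the right-hand side of \eqref{delay-ode} is in
$L^q(Q_{(j+1)\tau})$, so integration gives $\lambda_\tau$ up to that time. The
data \eqref{delay-heat} are now known and bounded, and Lions' theorem gives
$w_\tau$ on $[0,(j{+}1)\tau]$. By uniqueness it extends the previous solution.
\end{proof}

\begin{proposition}[A-priori estimates]\label{prop-est}
For each $1\le r<\frac{d+2}{d+1}$, with $C$ independent of $\tau$,
\[
\|\lambda_\tau\|_{W^{1,q}(0,T;L^q(\O))}+\|w_\tau\|_{L^r(0,T;W^{1,r}(\O))}
+\|\dot w_\tau\|_{L^1(0,T;W^{1,\infty}(\O)^*)}\le C .
\]
\end{proposition}

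\begin{proof}
Consider the finite, nondecreasing function
\[
N(t):=1+\|\dot\lambda_\tau\|_{L^q(Q_t)}^q+\|w_\tau\|_{C([0,t];L^1(\O))}
+\|w_\tau\|_{L^r(0,t;W^{1,r}(\O))}.
\]
We have $\|\uw(t)\|_1\le N(t)$ and, by H\"older's inequality,
$\|\ul(t)\|_q^q\le CN(t)$. Since $q'\le2\le q$, \eqref{sigma} gives
$\|\sigma_\tau(t)\|_{q'}^{q'}\le CN(t)$. Hence, by \eqref{R} and \eqref{Theta},
for a.a.\ $t$,
\[
\|\dot\lambda_\tau(t)\|_q^q
\le C\big(\|\sigma_\tau(t)\|_{q'}^{q'}+\|\uw(t)\|_1\big)\le CN(t),\qquad
\|f_\tau(t)\|_1\le\|\sigma_\tau(t)\|_{q'}\|\dot\lambda_\tau(t)\|_q\le CN(t).
\]
By \eqref{Theta} we also have $\Theta(w)\le\gamma|w|+C_\gamma$ for every
$\gamma>0$. The trace theorem then gives
$\|g_\tau\|_{L^1(\Sigma_t)}\le C_\gamma+C\gamma N(t)$. Inserting these bounds
into Proposition~\ref{prop-heat}, we find
\[
N(t)\le C_\gamma+C\gamma N(t)+C\int_0^tN(s)\dd s
\]
with $C$ independent of $\gamma$. Choosing $C\gamma\le\frac12$ and applying
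Gronwall's lemma, we get $N(T)\le C$. Thus $\K(\lambda_\tau,\uw)\nabla w_\tau$
and $f_\tau$ are bounded in $L^1(Q)$, and $g_\tau$ is bounded in $L^1(\Sigma)$.
The estimate of $\dot w_\tau$ now follows from \eqref{lin}.
\end{proof}

We use the Aubin--Lions lemma in the following form \cite[Corollary~4]{Simon}.
If $X\Subset B\subset Y$ are Banach spaces and $1\le r<\infty$, then a bounded
subset of $L^r(0,T;X)$ whose time derivatives are bounded in $L^1(0,T;Y)$ is
relatively compact in $L^r(0,T;B)$.

\begin{proposition}[Convergence]\label{prop-conv}
Along a subsequence $\tau\to0$, we have $\lambda_\tau\to\lambda$ strongly in
$W^{1,q}(0,T;L^q(\O))$ and $w_\tau\to w$ strongly in $L^1(Q)$. The limit can be
completed to a weak solution $(\nu,\lambda,w)$ of \eqref{system} satisfying
\eqref{reg} and $w\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Compactness}: Fix $1<r<\frac{d+2}{d+1}$. We use
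Proposition~\ref{prop-est}, the Arzel\`a--Ascoli theorem with $L^q(\O)\Subset H$,
and the Aubin--Lions lemma with
$W^{1,r}(\O)\Subset L^r(\O)\subset W^{1,\infty}(\O)^*$. They give a subsequence
with
\[
\lambda_\tau\to\lambda\ \text{ in }C([0,T];H),\qquad
w_\tau\to w\ \text{ strongly in }L^r(Q)\text{ and weakly in }L^r(0,T;W^{1,r}(\O)).
\]
The estimates hold for every admissible $r$, so $w$ lies in all the spaces
$L^r(0,T;W^{1,r}(\O))$ in \eqref{reg}. The trace theorem in $W^{1,1}(\O)$, applied
to $|v|^r$, gives
$\|v\|_{L^r(\Gamma)}^r\le C\|v\|_r^{r-1}\|v\|_{W^{1,r}(\O)}$. Hence also
$w_\tau\to w$ in $L^r(\Sigma)$. By continuity of translations,
$\ul\to\lambda$ in $C([0,T];H)$, and $\uw\to w$ in $L^1(Q)$ and in $L^1(\Sigma)$.

\step{Step 2: The rate}
By \eqref{sigma}, $\sigma_\tau\to\sigma(\cdot,\lambda)$ in $C([0,T];L^2(\O))$,
and hence in $L^{q'}(Q)$. The growth bounds \eqref{Theta} and \eqref{R} make
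$\Theta:L^1\to L^{q'}$ and $R:L^{q'}\to L^q$ continuous as superposition
operators. Therefore the right-hand side of \eqref{delay-ode} converges strongly
in $L^q(Q)$ to that of \eqref{ode}. Thus $\lambda_\tau\to\lambda$ strongly in
$W^{1,q}(0,T;L^q(\O))$, $\lambda(0)=\lambda_0$, and \eqref{ode} holds.

\step{Step 3: Enthalpy equation}
Note that $F_\tau\to F$ in $L^1$ implies $[F_\tau]_\tau\to F$ in $L^1$. So
$[w_0]_\tau\to w_0$ in $L^1(\O)$, and Steps 1 and 2 with \eqref{source} give
\[
f_\tau\to f:=\xi(\dot\lambda)+\Theta(w)\vec a{\cdot}\dot\lambda\ \text{ in }L^1(Q),
\qquad g_\tau\to g:=b(\thext{-}\Theta(w))\ \text{ in }L^1(\Sigma).
\]
The matrices $\K(\lambda_\tau,\uw)$ are bounded and converge in measure to
$\K(\lambda,w)$, hence also in $L^{r/(r-1)}(Q)$. Consequently
$\K(\lambda_\tau,\uw)\nabla w_\tau\rightharpoonup\K(\lambda,w)\nabla w$ in
$L^1(Q)$. Test \eqref{lin} with any $\varphi\in W^{1,\infty}(Q)$ such that
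$\varphi(T)=0$, integrate by parts in time, and let $\tau\to0$. This gives
\eqref{heat} for all such $\varphi$.

Taking $\varphi(t,x)=\psi(t)v(x)$ with $\psi\in C_c^\infty(0,T)$ and
$v\in W^{1,\infty}(\O)$ shows that
\[
\langle\dot w,v\rangle=\int_\O\big(fv-\K(\lambda,w)\nabla w{\cdot}\nabla v\big)\dd x
+\int_\Gamma gv\dd S .
\]
Thus $\dot w$ is the image of
$(f,\K(\lambda,w)\nabla w,g)\in L^1(0,T;L^1(\O){\times}L^1(\O){\times}L^1(\Gamma))$
under a fixed bounded linear map into $W^{1,\infty}(\O)^*$. It is therefore
Bochner integrable, which completes \eqref{reg}.

\step{Step 4: Microstructure and flow rule}
Put $\nu(0):=\nu_0$, and for each $t>0$ let $\nu(t)$ be any minimizer of
$\G(t,\cdot,\lambda(t))$. By \eqref{ass-ic}, the minimization principle holds
for all $t\in[0,T]$. By Proposition~\ref{prop-force}, the map
$t\mapsto L\bul\nu(t)=\ell(t,\lambda(t))$ is continuous in $H$ and bounded in
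$L^2(\O)$. It is thus weakly continuous, hence measurable, in $L^2(\O)$. So
$L\bul\nu$ and its component $m$ belong to $L^2(Q)$. Equation \eqref{maxwell}
holds by the definition of $\nabla u_m$.

By \eqref{ode} and \eqref{R}, the inclusion \eqref{sys-flow} holds a.e.\ in $Q$.
Integrating the corresponding subgradient inequality and using \eqref{scalar}
gives \eqref{flow}. Hence $(\nu,\lambda,w)$ is a weak solution.

\step{Step 5: Sign of the enthalpy}
Apply \eqref{test} to $w_\tau$ with $\eta(s):=\max(-1,\min(s,0))$, drop the
gradient term, and let $\tau\to0$. Since $\widehat\eta([w_0]_\tau)=0$, we obtain
\[
\int_\O\widehat\eta(w(t))\le\int_{Q_t}f\eta(w)+\int_{\Sigma_t}g\eta(w)
\qquad\text{for a.a.\ }t .
\]
Where $w\ge0$, we have $\eta(w)=0$. Where $w<0$, we have $\Theta(w)=0$, so that
$f=\xi(\dot\lambda)\ge0$ and $g=b\thext\ge0$, while $\eta(w)<0$. Thus the
right-hand side is nonpositive, and $w\ge0$ follows.
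\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Weaker qualification of the data}\label{sec-weaker}

The proof did not use the upper bounds in \eqref{ass-phi} and \eqref{ass-c}. Of
the field $h$ it used only continuity in time with values in $L^2(\O)$. The
exponent $p$ entered only through $|L|^2\le C\phi$ and $j^{2-p}\to0$, so $p\ge4$
is enough. Theorem~\ref{main} therefore holds under these weaker assumptions,
with $\G$ allowed to take the value $+\infty$. In particular, after adding an
irrelevant constant, it covers densities $\phi(s)=\phi_{\rm poles}(s)+b_0|s|^4$
with $b_0>0$ and $\phi_{\rm poles}$ a nonnegative quadratic form.

On the other hand, Proposition~\ref{prop-R} needs viscosity in every component
of $\lambda$. We make no claim about the partly rate-independent variant
sketched in \cite[Section~5]{BKR}.

\end{document}
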